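\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\sog}{\mathfrak{so}}
\newcommand{\sug}{\mathfrak{su}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\langle\cdot,\cdot\rangle}
\newcommand{\unm}{\tfrac12}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Kil}{Kil}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
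\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Prescribing Ricci eigenvalues on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which $n$-tuples of real numbers occur as the Ricci eigenvalues of a homogeneous Riemannian $n$-manifold. A complete answer was known only for $n\leq 3$. We prove that for $n\geq 15$ every $n$-tuple occurs, already for a left-invariant metric on a Lie group. The proof combines degree computations for the Ricci operator, viewed as a function of the Lie bracket, with a singular perturbation of the bracket.
\end{abstract}

\maketitle

\tableofcontents

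\section{Introduction}\label{intro}

The eigenvalues of the Ricci operator of a homogeneous Riemannian $n$-manifold are constant. Listed with multiplicities, they form an unordered $n$-tuple, called the {\it Ricci spectrum}. A basic existence problem is to decide, given real numbers $\rho_1,\dots,\rho_n$, whether there is a homogeneous $(M^n,g)$ such that
\begin{equation}\label{problem}
\operatorname{Spec}\Ric(g)=(\rho_1,\dots,\rho_n).
\end{equation}
In contrast with the problem of prescribing the Ricci tensor on a given homogeneous space (see the survey \cite{BP}), the manifold is here one of the unknowns.

For $n=3$, problem \eqref{problem} was solved by Kowalski and Nik\v{c}evi\'c \cite{KN} (see also \cite{S}), building on Milnor's formulas \cite{M}. There are many restrictions in that dimension; for instance, the signs $(-,+,+)$ never occur. For $n=4$, the possible signs on Lie groups were listed by Kremlyov and Nikonorov \cite{KrN}, and the following was recently obtained by Derdzinski and Park.

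\begin{theorem}\cite{DP}.
Any four real numbers, two positive and two negative, form the Ricci spectrum of a left-invariant metric on some $4$-dimensional Lie group.
\end{theorem}

With this result, \eqref{problem} is settled for eight of the fifteen sign patterns in dimension $4$. To our knowledge, the problem has remained open in every dimension $n\geq 4$. In this paper, we solve it in all but finitely many dimensions.

\begin{definition}
An $n$-tuple of real numbers is {\it realizable} if it is the Ricci spectrum of a left-invariant Riemannian metric on an $n$-dimensional Lie group. It has {\it type} $(p,q)$ if it consists of $p$ positive and $q$ negative numbers, and no zeros.
\end{definition}

\begin{theorem}\label{main-intro} (See Theorem \ref{main}).
If $n\geq 15$, then every $n$-tuple of real numbers is realizable.
\end{theorem}

Thus, from dimension $15$ on, homogeneity imposes no condition on the Ricci tensor at a point. In particular, there are complete real-analytic metrics with arbitrarily prescribed constant Ricci eigenvalues. The statement is false for $n=7$, and we do not know whether $15$ is optimal.

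Realizable tuples can be concatenated by taking Riemannian products, so one looks for types all of whose tuples are realizable. Three-dimensional groups provide the types $(3,0)$ and $(1,2)$. Products of these have dimension divisible by $3$, an even number of negative eigenvalues and at least one third of their eigenvalues positive. The next three theorems remove these three limitations.

\begin{theorem} (See Theorem \ref{pos-thm} and Corollary \ref{pos-cor}).
Every tuple of $8$, respectively $10$, positive numbers is the Ricci spectrum of a left-invariant metric on $\SU(3)$, respectively $\SO(5)$. Problem \eqref{problem} has a solution for all positive $n$-tuples if and only if $n\notin\{1,2,4,5,7\}$.
\end{theorem}

The most delicate case is that of a single negative eigenvalue. Solvable groups are of no use here, by a theorem of Nikonorov \cite{N}, and on a compact group the negative eigenvalue is bounded in terms of the positive ones. We let the Lie algebra vary in a family joining $\sog(4)$ to $\sog(3,1)$ through $\sog(3)\ltimes\RR^3$, and show that the Ricci map of the whole family is proper and has nonzero degree.

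\begin{theorem} (See Theorem \ref{one-thm}).
Every tuple of type $(5,1)$ is realizable.
\end{theorem}

For the remaining types, we add a large skew-symmetric derivation to the bracket and perturb the metric slightly. In the limit this changes the Ricci operator by an explicit linear term (see Lemma \ref{rot}).

\begin{theorem} (See Theorems \ref{33-thm} and \ref{neg-thm}).
Every tuple of type $(3,3)$, or of type $(0,n)$ with $n\geq 5$, is realizable.
\end{theorem}

Related questions have been studied on particular classes of Lie groups. We refer to \cite{E} for prescribed Ricci operators on $2$-step nilpotent groups and to \cite{AL} for the Ricci signatures of nilpotent groups.

\section{Preliminaries}\label{preli}

\subsection{Varying the bracket}
We use Lauret's moving-bracket approach, as presented in \cite[Section 2.2]{LW}. Fix a Euclidean space $(\ggo,\ip)$, and let $\sym(\ggo)$ be its space of symmetric operators. A Lie bracket $\mu$ on $\ggo$ determines a simply connected Lie group with a left-invariant metric, whose Ricci operator $\Ric_\mu\in\sym(\ggo)$ is a quadratic polynomial in $\mu$. If $\mu$ is unimodular and $\{e_i\}$ is an orthonormal basis, then (see \cite[7.38]{B})
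\begin{equation}\label{ric}
\la\Ric_\mu X,X\ra=-\unm\sum_i|\mu(X,e_i)|^2+\tfrac14\sum_{i,j}\la\mu(e_i,e_j),X\ra^2-\unm\Kil_\mu(X,X).
\end{equation}
Here $\Kil_\mu$ is the Killing form, and the first two terms give the moment map for the action $h\cdot\mu:=h\mu(h^{-1}\cdot,h^{-1}\cdot)$ of $\mathrm{GL}(\ggo)$. The metric defined by $(h\cdot\mu,\ip)$ is isometric to the one defined by $(\mu,\la h\cdot,h\cdot\ra)$, and $\Ric_{k\cdot\mu}=k\Ric_\mu k^{-1}$ for orthogonal $k$.

Now let $\mu$ be any Lie bracket with an ideal $\ngo$ of codimension one, and let $A$ be a unit vector orthogonal to $\ngo$. Then $\mu$ is determined by the bracket $\nu$ of $\ngo$ and the derivation $D:=\ad A|_\ngo$. Write $D=S+K$, with $S$ symmetric and $K$ skew-symmetric. It follows from \cite[7.38]{B} that, for $X\in\ngo$,
\begin{equation}\label{ext}
\begin{aligned}
\la\Ric_\mu A,A\ra&=-\tr S^2,\\
\la\Ric_\mu A,X\ra&=\tr\ad_\nu(SX)-\tr(S\ad_\nu X),\\
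\la\Ric_\mu X,X\ra&=\la(\Ric_\nu+[K,S]-(\tr S)S)X,X\ra.
\end{aligned}
\end{equation}

\subsection{Milnor frames}
For $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in\RR^3$, consider the bracket given on an orthonormal basis by
\begin{equation}\label{milnor}
[e_2,e_3]=\lambda_1e_1,\qquad [e_3,e_1]=\lambda_2e_2,\qquad [e_1,e_2]=\lambda_3e_3.
\end{equation}
Set $\eta_i:=\unm(\lambda_1+\lambda_2+\lambda_3)-\lambda_i$. By \cite[Theorem 4.3]{M}, the Ricci operator is diagonal, with entries
$$
c_i:=2\eta_j\eta_k=\unm\left(\lambda_i^2-(\lambda_j-\lambda_k)^2\right),\qquad \{i,j,k\}=\{1,2,3\}.
$$
We will use the identities
\begin{equation}\label{idents}
c_2+c_3=\lambda_1(\lambda_2+\lambda_3-\lambda_1),\qquad \lambda_2\lambda_3=\eta_1^2+\unm(c_1+c_2+c_3).
\end{equation}

\begin{example}\label{dim3}
Since $(\eta_1,\eta_2,\eta_3)$ is arbitrary, every triple with positive product is realizable, and so is every triple $(a,0,0)$ with $a\in\RR$ (cf.\ \cite{KN}). This covers the types $(3,0)$ and $(1,2)$.
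\end{example}

\begin{lemma}\label{dom}
\hspace{1mm}
\begin{enumerate}[{\rm (i)}]
\item If $0\leq\lambda_2\leq\lambda_1$ and $0\leq\lambda_3\leq\lambda_1$, then $c_1\geq\max\{|c_2|,|c_3|\}$.
\item If $\lambda_3\leq 0\leq\lambda_1\leq\lambda_2$, then $-c_1\geq\max\{|c_2|,|c_3|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\eta_3+\eta_1=\lambda_2$ and $\eta_3-\eta_1=\lambda_1-\lambda_3$, so $\eta_3\geq|\eta_1|$ in both cases. In the same way, $\eta_2\geq|\eta_1|$ in case (i) and $-\eta_2\geq|\eta_1|$ in case (ii).
\end{proof}

In Sections \ref{pos-sec} and \ref{one-sec}, the diagonal entries of the Ricci operator will be sums of three-dimensional contributions. The next lemma limits the cancellation in such sums.

\begin{lemma}\label{sum}
Suppose that $r_i=\sum_{T\ni i}c_{T,i}$ for $i=1,\dots,n$, where $T$ runs over the three-element subsets of $\{1,\dots,n\}$. Assume that there are signs $\epsilon_i=\pm1$ such that $\epsilon_ic_{T,i}\geq|c_{T,j}|$ whenever $i=\min T$ and $j\in T$. Then all the numbers $|c_{T,j}|$ and $|r_j|$ are at most $(2^n-1)\max_i\epsilon_ir_i$.
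\end{lemma}

\begin{proof}
Let $t_i:=\sum_{\min T=i}\epsilon_ic_{T,i}$, $s_i:=t_1+\dots+t_i$ and $s_0:=0$. Then $\epsilon_ir_i\geq t_i-s_{i-1}$, that is, $s_i\leq 2s_{i-1}+\epsilon_ir_i$. Hence $s_n\leq(2^n-1)\max_i\epsilon_ir_i$, and $s_n$ bounds each $|c_{T,j}|$ and each $|r_j|$.
\end{proof}

\subsection{Orthogonal Lie algebras and their contractions}\label{ck-sec}
Given a real diagonal matrix $\kappa=\Diag(\kappa_0,\dots,\kappa_{m-1})$, let $\sog_\kappa$ be the Lie algebra of skew-symmetric $m\times m$ matrices with bracket $X\kappa Y-Y\kappa X$. Its standard basis $E_{ij}=-E_{ji}$ satisfies $[E_{ij},E_{jk}]=\kappa_jE_{ik}$ and $[E_{ij},E_{kl}]=0$ for distinct indices. We refer to unordered pairs of indices as {\it edges} and to triples as {\it triangles}.

Consider the inner product for which this basis is orthogonal, with $|E_{ij}|^2=x_{ij}>0$. Conjugations by diagonal sign matrices are orthogonal automorphisms, and they act on the basis vectors by distinct characters. So the Ricci operator and the Killing form are diagonal. Each triangle $T=\{i,j,k\}$ spans a subalgebra of the form \eqref{milnor}, where the constant attached to the edge $ij$ is
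\begin{equation}\label{lambda}
\lambda^T_{ij}=\frac{\kappa_kx_{ij}}{\sqrt{x_{ij}x_{ik}x_{jk}}}.
\end{equation}
Each term of \eqref{ric} splits as a sum over triangles, so the Ricci eigenvalue of $E_{ij}$ is
\begin{equation}\label{rij}
r_{ij}=\sum_{T\supset\{i,j\}}c_{ij}(\lambda^T)=\sum_{k\ne i,j}\frac{\kappa_k^2x_{ij}^2-(\kappa_ix_{jk}-\kappa_jx_{ik})^2}{2x_{ij}x_{ik}x_{jk}}.
\end{equation}
Note that the number
\begin{equation}\label{qij}
q_{ij}:=\lambda^T_{ik}\lambda^T_{jk}=\frac{\kappa_i\kappa_j}{x_{ij}}
\end{equation}
does not depend on $k$. The Killing form takes the value $-2(m-2)q_{ij}$ on the unit vector $E_{ij}/\sqrt{x_{ij}}$.

\subsection{Degree}
Let $U$ be an open subset of a finite-dimensional real vector space $E$ and let $f:U\to E$ be continuous. The Brouwer degree $\deg(f,y)$ is defined whenever $f^{-1}(y)$ is compact. We say that $f$ is {\it proper over} an open set $\Omega\subset E$ if compact subsets of $\Omega$ have compact preimages. If moreover $\Omega$ is connected, then $\deg(f,y)$ is constant on $\Omega$, and $\Omega\subset f(U)$ if this constant is nonzero.

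The following is a standard congruence; see \cite{K}, where it is expressed in terms of fixed point indices.

\begin{lemma}\label{modp}
Let a finite $p$-group $\Gamma$ act linearly on $E$, where $p$ is prime. If $U$ is invariant, $f$ is equivariant, $y\in E^\Gamma$ and $f^{-1}(y)$ is compact, then $\deg(f,y)$ is congruent modulo $p$ to the degree at $y$ of the restriction $f:U\cap E^\Gamma\to E^\Gamma$.
\end{lemma}

\section{Positive spectra}\label{pos-sec}

\subsection{Compactness}
For invariant Einstein metrics, compactness was proved by B\"ohm, Wang and Ziller \cite{BWZ} (see also \cite{G}). We need a version for pinched positive Ricci curvature, of which we give an algebraic proof.

\begin{proposition}\label{compact}
Let $\ggo$ be a compact semisimple Lie algebra and let $0<a\leq b$. The set of inner products on $\ggo$ whose Ricci eigenvalues all lie in $[a,b]$ is compact.
\end{proposition}

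\begin{proof}
Let $x_1\leq\dots\leq x_n$ be the eigenvalues of such an inner product relative to $Q:=-\Kil$, and let $\{v_i\}$ be a $Q$-orthonormal eigenbasis. The set is closed, so it suffices to bound $x_1$ from below and $x_n$ from above.

The constants $C_{ijk}:=Q([v_i,v_j],v_k)$ are bounded and totally skew-symmetric. With $e_i:=v_i/\sqrt{x_i}$, formula \eqref{ric} gives
\begin{equation}\label{ri}
r_i:=\la\Ric e_i,e_i\ra=\sum_{j<k}C_{ijk}^2\,\frac{x_i^2-(x_j-x_k)^2}{2x_ix_jx_k}.
\end{equation}
Thus each triple $i<j<k$ contributes to $(r_i,r_j,r_k)$ as the Milnor frame with $\lambda=|C_{ijk}|(x_i,x_j,x_k)/\sqrt{x_ix_jx_k}$. By Lemma \ref{dom}, (i) and Lemma \ref{sum}, applied with the order of the indices reversed, all these contributions are uniformly bounded. Since $x_k^2-(x_j-x_i)^2\geq(x_k-x_j+x_i)x_k$, there is a uniform constant $\Lambda$ such that
\begin{equation}\label{bound}
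C_{ijk}^2(x_k-x_j+x_i)\leq\Lambda x_ix_j,\qquad\mbox{and so}\qquad C_{ijk}^2\leq\Lambda x_j,
\end{equation}
for all $i<j<k$.

Suppose that $x_1\to0$ along a sequence of such inner products. After passing to a subsequence, the bases $\{v_i\}$ converge, and there is a $d$ such that $x_i/x_1$ is bounded for $i\leq d$ and tends to infinity for $i>d$. Let $V$ be the limit of $\spann\{v_1,\dots,v_d\}$. For $i,j\leq d$, \eqref{bound} shows that $C_{ijk}^2/x_1$ is bounded if $k\leq d$ and tends to zero if $k>d$. Therefore $V$ is an abelian subalgebra of $\ggo$ and, along a further subsequence, the vectors $x_1^{-1/2}[v_i,v_j]$, $i,j\leq d$, converge and define a bilinear map $\nu:V\times V\to V$.

The contribution of a triple $1<j<k$ to $r_1$ is at most
$$
\frac{C_{1jk}^2x_1}{2x_jx_k}\leq\min\left\{\frac{\Lambda x_1}{2x_k},\frac{C_{1jk}^2}{2x_1}\right\}.
$$
It is therefore at most $o(1)$ if $k>d$. As $r_1\geq a$, some $C_{1jk}^2/x_1$ with $j<k\leq d$ has a nonzero limit, so $\nu\ne0$.

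On the other hand, $\tr\left((\ad X)^l\ad[Y,X]\right)=0$ for all $X,Y\in\ggo$ and $l\geq0$. Dividing by $\sqrt{x_1}$ and passing to the limit, we obtain that
$$
\sum_\alpha m_\alpha\,\alpha(X)^l\,\alpha(\nu(Y,X))=0,\qquad\forall X,Y\in V,\quad l\geq0,
$$
where $\alpha$ runs over the distinct weights of $V$ on $\ggo\otimes\CC$ and $m_\alpha$ is the multiplicity. For $X$ in a dense subset of $V$ the numbers $\alpha(X)$ are distinct, and Vandermonde's determinant gives $\alpha(\nu(Y,X))=0$ for every $\alpha$. Since $\ad V$ is diagonalizable over $\CC$ and $\ggo$ has trivial center, $\nu=0$. This contradiction shows that $x_1$ is bounded below.

The largest squared structure constant of the basis $\{e_i\}$ attached to $i<j<k$ is $C_{ijk}^2x_k/(x_ix_j)\leq\Lambda+C_{ijk}^2/x_i$, which is now bounded. Hence any sequence of our inner products has a subsequence along which these structure constants converge to those of a Lie bracket with $\Ric\geq aI$. By Myers' theorem, the limit is compact semisimple, so its Killing form is negative definite. Thus $\Kil(e_n,e_n)=-1/x_n$ has a nonzero limit, and $x_n$ is bounded.
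\end{proof}

\subsection{Existence}

\begin{theorem}\label{pos-thm}
Every tuple of type $(8,0)$ is the Ricci spectrum of a left-invariant metric on $\SU(3)$, and every tuple of type $(10,0)$ is that of one on $\SO(5)$.
\end{theorem}

\begin{proof}
Let $\ggo=\sug(3)$, with bracket $\mu$ and $\ip=-\Kil$. The map
$$
\Phi:\sym(\ggo)\longrightarrow\sym(\ggo),\qquad\Phi(P):=\Ric_{e^P\cdot\mu},
$$
is $\Aut(\ggo)$-equivariant. By Proposition \ref{compact}, it is proper over the cone of positive definite operators, so it is enough to show that $\deg(\Phi,I)\ne0$.

Let $\Gamma\subset\mathrm{U}(3)$ be the $3$-group generated by a cyclic permutation matrix and the diagonal matrices whose diagonal entries are cube roots of unity, acting on $\ggo$ by conjugation. Write $\ggo=\tg\oplus\mg$ for the diagonal and off-diagonal parts. The permutation rotates the plane $\tg$ by $2\pi/3$. The three root planes in $\mg$ are irreducible and inequivalent under the diagonal subgroup, and they are permuted transitively. Thus $\tg$ and $\mg$ are irreducible, and the $\Gamma$-invariant inner products are $y\ip|_\tg+x\ip|_\mg$ with $x,y>0$. By \eqref{ri}, their Ricci eigenvalues are
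$$
r_\tg=\frac{y}{4x^2},\qquad r_\mg=\frac{5}{12x}-\frac{y}{6x^2},\qquad\mbox{so}\qquad r_\tg-r_\mg=\frac{5(y-x)}{12x^2}.
$$
The system $r_\tg=r_\mg=1$ has exactly one solution, and it is nondegenerate. Lemma \ref{modp} gives $\deg(\Phi,I)\equiv\pm1\pmod 3$.

For $\sog(5)$, take $\kappa=I$ in Section \ref{ck-sec} and consider the map $(\log x_{ij})\mapsto(r_{ij})$ of $\RR^{10}$. It is proper over the positive orthant by Proposition \ref{compact}, and it commutes with the cyclic permutations of the five indices. A fixed point of $\ZZ_5$ has one value $x$ on the sides of the pentagon and one value $y$ on the diagonals. By \eqref{rij}, the corresponding Ricci eigenvalues are
$$
r_x=\frac{2x-y}{x^2}+\frac{x}{2y^2},\qquad r_y=\frac{2y-x}{y^2}+\frac{y}{2x^2},
$$
and
$$
r_x-r_y=\frac{(x-y)(3x^2-xy+3y^2)}{2x^2y^2}.
$$
Again $r_x=r_y=1$ has a unique solution, which is nondegenerate. The degree is therefore $\pm1$ modulo $5$.
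\end{proof}

\begin{corollary}\label{pos-cor}
If $n\notin\{1,2,4,5,7\}$, then every positive $n$-tuple is realizable. If $n\in\{1,2,4,5,7\}$, then no homogeneous $n$-manifold has $n$ distinct positive Ricci eigenvalues.
\end{corollary}

\begin{proof}
Every $n\notin\{1,2,4,5,7\}$ is a sum of copies of $3$, $8$ and $10$, so the first statement follows from Example \ref{dim3} and Theorem \ref{pos-thm}. If the Ricci eigenvalues of a connected homogeneous manifold are distinct, then its isotropy group is finite, and so it is covered by a Lie group with a left-invariant metric. If they are also positive, this group is compact semisimple. There is no such group of dimension $1$, $2$, $4$, $5$ or $7$.
\end{proof}

\section{One negative eigenvalue}\label{one-sec}

We now take $m=4$ in Section \ref{ck-sec} and let both the metric and the Lie algebra vary. Consider
$$
\mathcal X:=\left\{(\kappa,x):\kappa_0,\kappa_1\in\RR,\quad\kappa_2=\kappa_3=1,\quad x_{02}x_{03}=x_{12}x_{13}=1\right\},
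$$
identified with $\RR^2\times\RR_+^4$ through the coordinates $(\kappa_0,\kappa_1,x_{01},x_{23},x_{02},x_{12})$. Formula \eqref{rij} defines a map $r:\mathcal X\to\RR^6$. Our aim is to show that its image contains
$$
\Omega:=\left\{\rho\in\RR^6:\rho_{01}<0,\quad\rho_{02},\rho_{03},\rho_{12},\rho_{13},\rho_{23}>0\right\}.
$$
The transpositions $(01)$ and $(23)$ act on $\mathcal X$ and on $\Omega$, and they commute with $r$.

\subsection{Properness}

\begin{lemma}\label{signs}
If $r(\kappa,x)\in\Omega$, then $\kappa_0>0$ or $\kappa_1>0$.
\end{lemma}

\begin{proof}
Each triangle has exactly one edge among $01$ and $23$; label its constant $\lambda_1$. If $\kappa_0,\kappa_1\leq0$, then by \eqref{lambda} either $\lambda_1\leq0\leq\lambda_2,\lambda_3$ or $\lambda_2,\lambda_3\leq0\leq\lambda_1$. In both cases $c_2+c_3\leq0$ by \eqref{idents}. Summing over the four triangles gives $r_{02}+r_{03}+r_{12}+r_{13}\leq0$.
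\end{proof}

\begin{proposition}\label{proper}
The map $r$ is proper over $\Omega$.
\end{proposition}

\begin{proof}
Take a sequence in $\mathcal X$ along which $r\to\rho\in\Omega$. We pass to subsequences without further mention. By Lemma \ref{signs} and symmetry, we may assume that $\kappa_1>0$.

We first show that the contributions $c_{ij}(\lambda^T)$ are bounded. If $\kappa_0>0$, order the edges by increasing $q_{ij}$. By \eqref{qij}, the first edge of each triangle has the largest constant $\lambda^T_{ij}$, so Lemma \ref{dom}, (i) shows that Lemma \ref{sum} applies with all signs $+1$. If $\kappa_0\leq0$, list first the edges $0i$ by increasing $x_{0i}/\kappa_i$, with sign $-1$, and then the other three by increasing $q_{ij}$, with sign $+1$. Now Lemma \ref{dom}, (ii) applies to the triangles containing $0$, and part (i) applies to $\{1,2,3\}$. In both cases, Lemma \ref{sum} gives the bound.

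Next we bound the constants $\lambda^T_{ij}$. By \eqref{idents}, $(\eta^T_{ij})^2=q_{ij}+O(1)$ for both triangles $T$ containing the edge $ij$. Suppose that $q_{ij}\to\infty$. In each of these triangles $|\eta^T_{ij}|\to\infty$, so the other two $\eta$'s tend to zero, because the contributions are bounded. Hence $c_{ij}(\lambda^T)\to0$ in both, and $\rho_{ij}=0$, which is false. Thus all the $q_{ij}$, $\eta^T_{ij}$ and $\lambda^T_{ij}$ are bounded, and we may assume that they converge. We denote limits by a bar.

The constants $\bar\lambda^T_{ij}$ define a metric Lie algebra with Ricci spectrum $\rho$, whose Killing form is diagonal with entries $-4\bar q_{ij}$. By \cite[Corollary 1]{N}, a solvable metric Lie algebra with a positive Ricci eigenvalue has at least two negative ones. So the limit is not solvable, and it contains a simple subalgebra. The Killing form of the limit is nondegenerate on this subalgebra, being the trace form of a faithful representation. It follows that
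\begin{equation}\label{three}
\mbox{at least three of the numbers $\bar q_{ij}$ are nonzero.}
\end{equation}
Two of these edges have a common vertex. By \eqref{qij}, the triangle they span has three nonzero constants $\bar\lambda$, and hence $\bar q\ne0$ on its three edges.

We claim that $\bar q_{23}\ne0$. Otherwise, we may assume by symmetry that this triangle is $\{0,1,2\}$. For $T=\{i,2,3\}$ with $i=0,1$, the relations
$$
\bar\lambda^T_{i3}\bar\lambda^T_{23}=\bar q_{i2}\ne0,\qquad\bar\lambda^T_{i2}\bar\lambda^T_{i3}=\bar q_{23}=0,
$$
give $\bar\lambda^T_{i2}=0$, and so $\bar q_{i3}=0$. Likewise, $\bar q_{01}\ne0$ and $\bar q_{03}=0$ give $\bar\lambda^T_{01}=0$ for $T=\{0,1,3\}$. Thus in each triangle containing the vertex $3$, the constant of the opposite edge vanishes. By \eqref{idents}, $\rho_{03}+\rho_{13}+\rho_{23}=0$, a contradiction.

It remains to recover the coordinates. By the claim, $x_{23}=1/q_{23}$ has a finite positive limit. For $T=\{i,2,3\}$ and $j=2,3$ we have $x_{ij}=\lambda^T_{ij}\sqrt{x_{23}}$. So $x_{i2}$ and $x_{i3}$ converge, and their limits are positive because $x_{i2}x_{i3}=1$. Then $\kappa_i=q_{i2}x_{i2}$ converges for $i=0,1$, and $(\bar\kappa_0,\bar\kappa_1)\ne(0,0)$ by \eqref{three}. Finally, the squares of the constants of $\{0,1,2\}$ are
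$$
\frac{x_{01}}{x_{02}x_{12}},\qquad\frac{\kappa_0^2x_{12}}{x_{01}x_{02}},\qquad\frac{\kappa_1^2x_{02}}{x_{01}x_{12}}.
$$
The first shows that $x_{01}$ converges, and the other two show that its limit is positive. The sequence therefore converges in $\mathcal X$.
\end{proof}

\subsection{Computation of the degree}

\begin{theorem}\label{one-thm}
The image of $r$ contains $\Omega$. In particular, every tuple of type $(5,1)$ is realizable.
\end{theorem}

\begin{proof}
Let $\rho\in\Omega$ have $\rho_{01}=-64$ and all other entries equal to $1$. By Proposition \ref{proper}, it suffices to show that $\deg(r,\rho)\ne0$.

Suppose that $r(\kappa,x)=\rho$. If $\kappa_0,\kappa_1>0$, then Lemma \ref{sum} applies with all signs $+1$, as above, and gives $|r_{01}|\leq63$. If $\kappa_i=0$ for $i=0$ or $1$, then $r_{01}+r_{i2}+r_{i3}=0$ by \eqref{idents}. Both are impossible, so by Lemma \ref{signs} the compact set $r^{-1}(\rho)$ lies in the union of
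$$
U_0:=\{\kappa_0<0<\kappa_1\}\qquad\mbox{and}\qquad U_1:=\{\kappa_1<0<\kappa_0\}.
$$
The transposition $(01)$ exchanges $U_0$ and $U_1$ and fixes $\rho$. It swaps two pairs of coordinates in both $\mathcal X$ and $\RR^6$, so it preserves both orientations. Hence $\deg(r,\rho)=2\deg(r|_{U_0},\rho)$. We will show that $\deg(r|_{U_0},\rho)$ is odd.

The substitution $x_{ij}\mapsto x_{ij}/|\kappa_i\kappa_j|$ is a diffeomorphism from $U_0$ onto $\RR_+^6$, and it turns $r$ into the map \eqref{rij} for $\kappa=\Diag(-1,1,1,1)$. By Lemma \ref{modp}, the parity of the degree can be computed on the fixed set of $(23)$, where
$$
x_{01}=t,\qquad x_{02}=x_{03}=y,\qquad x_{12}=x_{13}=u,\qquad x_{23}=b.
$$
On this set,
\begin{align*}
r_{01}&=\frac{t^2-(u+y)^2}{tuy},& r_{02}&=\frac{y^2-(u+t)^2}{2tuy}-\frac1y-\frac{b}{2y^2},\\
r_{23}&=\frac{b}{2y^2}+\frac{b}{2u^2},& r_{12}&=\frac{u^2-(y-t)^2}{2tuy}+\frac1u-\frac{b}{2u^2}.
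\end{align*}
The equation $r_{02}=1$ forces $y>u+t$. This open region is parametrized by
$$
(t,u,y)=c\,(s-1,\,1-z,\,s+z),\qquad c>0,\quad s>1,\quad0<z<1,
$$
and there $r_{01}=-4s/\left(c(s-1)(1-z)(s+z)\right)$. We can therefore use $(r_{01},r_{23},s,z)$ as coordinates on it. Setting $r_{01}=-64$ and $r_{23}=1$, the degree on the fixed set equals, up to sign, the degree at $(1,1)$ of the planar map $(s,z)\mapsto(r_{02},r_{12})$ given by
\begin{align*}
r_{02}&=\tfrac{16}{s}\left(2sz-(s-1)(1-z)\right)-\theta,\\
r_{12}&=\tfrac{16}{s}\left((s-1)(s+z)-2z\right)-(1-\theta),
\end{align*}
where $\theta:=(1-z)^2/\left((1-z)^2+(s+z)^2\right)\in[0,1]$. This map extends continuously to $s\geq1$, $0\leq z\leq1$, and it satisfies
\begin{align*}
r_{02}&\leq0\quad\mbox{if } z=0,& r_{02}&=32\quad\mbox{if } z=1,\\
r_{12}&\leq0\quad\mbox{if } s=1,& r_{12}&\geq31\quad\mbox{if } s\geq3.
\end{align*}
All preimages of $(1,1)$ thus lie in the interior of $[1,3]\times[0,1]$. The linear homotopy from $(r_{02}-1,r_{12}-1)$ to $(z-\unm,s-2)$ has no zeros on the boundary of this rectangle, so the planar degree is $\pm1$.
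\end{proof}

\begin{remark}
The second paragraph of the proof applies to any $\rho\in\Omega$ for which $-\rho_{01}$ exceeds $63$ times the largest entry. Every such tuple is therefore realized on $\sog(3,1)\simeq\mathfrak{sl}_2(\CC)$.
\end{remark}

\section{Several negative eigenvalues}\label{neg-sec}

\subsection{Adding a fast rotation}
Let $\mu$ be a bracket on $\ggo=\RR A\oplus\ngo$ given by a pair $(\nu,D)$, as in \eqref{ext}. Fix orthonormal vectors $e_1,e_2\in\ngo$, and define $J$ on $\ngo$ by $Je_1=e_2$, $Je_2=-e_1$ and $J=0$ on $\{e_1,e_2\}^\perp$. We assume that
\begin{equation}\label{hypJ}
\mbox{$J$ is a derivation of $\nu$ and $[J,D]=0$.}
\end{equation}
Consider the space
$$
\mathcal T:=\left\{T\in\sym(\ngo):\tr T=0,\quad\la TX,Y\ra=0\ \mbox{ for all } X,Y\in\{e_1,e_2\}^\perp\right\},
$$
whose elements we extend to $\ggo$ by $TA=0$. The map $P\mapsto[J,[P,J]]$ is an automorphism of $\mathcal T$: it multiplies the block on $\spann\{e_1,e_2\}$ by $4$ and leaves the other entries unchanged.

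Given $T\in\mathcal T$ and $\epsilon\ne0$, let $P\in\mathcal T$ solve $[J,[P,J]]=T$, and put $h:=e^{\epsilon^2P}$. We define the Lie bracket $\mu_{T,\epsilon}$ by the pair
$$
\nu_\epsilon:=h\cdot\nu,\qquad D_\epsilon:=h\left(D+\epsilon^{-1}J\right)h^{-1}.
$$
A perturbation with the same two scales is used by Deng and Li \cite{DL} to construct metrics of negative Ricci curvature on semisimple groups.

\begin{lemma}\label{rot}
The operator $\Ric_{\mu_{T,\epsilon}}$ extends smoothly to $\epsilon=0$, as a function of $(\nu,D,T,\epsilon)$, and its value there is $\Ric_\mu+T$.
\end{lemma}

\begin{proof}
The operator $D_\epsilon-\epsilon^{-1}J=D+\epsilon[P,J]+O(\epsilon^2)$ is analytic in all the variables, and $[P,J]$ is symmetric. Hence the symmetric and skew-symmetric parts of $D_\epsilon$ are
$$
S_\epsilon=S+\epsilon[P,J]+O(\epsilon^2),\qquad K_\epsilon=\epsilon^{-1}J+K+O(\epsilon^2).
$$
The only term of \eqref{ext} involving $K_\epsilon$ is $[K_\epsilon,S_\epsilon]$. Since $J$ is skew-symmetric, \eqref{hypJ} gives $[J,S]=0$, so
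$$
[K_\epsilon,S_\epsilon]=\left[J,\epsilon^{-1}(S_\epsilon-S)\right]+\left[K_\epsilon-\epsilon^{-1}J,S_\epsilon\right].
$$
This is analytic, with value $T+[K,S]$ at $\epsilon=0$. All the other terms are polynomials in $(\nu_\epsilon,S_\epsilon)$.
\end{proof}

\begin{remark}\label{rot-sym}
Let $\varphi$ be an orthogonal automorphism of $\mu$ that commutes with $T$. Suppose that $\varphi A=\pm A$ and $\varphi J\varphi^{-1}=\pm J$, with the same sign. Then $\varphi$ commutes with $P$, so it is an automorphism of $\mu_{T,\epsilon}$ and commutes with its Ricci operator.
\end{remark}

\subsection{Three positive and three negative eigenvalues}

\begin{theorem}\label{33-thm}
Every tuple of type $(3,3)$ is realizable.
\end{theorem}

\begin{proof}
Let $a,b>0$ and $c\in\RR$. Take for $\ngo$ the orthogonal direct sum of an abelian algebra with orthonormal basis $\{f_1,f_2\}$ and the algebra \eqref{milnor} with
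$$
\lambda_1=\lambda_2=\frac{b+c}{\sqrt{2b}},\qquad\lambda_3=\sqrt{2b}.
$$
Set $Df_1=\sqrt{a/2}\,f_2$, $Df_2=\sqrt{a/2}\,f_1$ and $De_i=0$. Then \eqref{hypJ} holds, and $\Ric_\mu=\Diag(-a,c,c,b,0,0)$ in the basis $\{A,e_1,e_2,e_3,f_1,f_2\}$.

We use the operators $T\in\mathcal T$ whose only nonzero entries are, up to symmetry,
$$
\la Te_1,e_1\ra=-\la Te_2,e_2\ra=\delta,\qquad\la Te_i,f_i\ra=\tau_i,\quad i=1,2.
$$
Consider the planes spanned by $\{A,e_3\}$, $\{e_1,f_1\}$ and $\{e_2,f_2\}$. The maps equal to $I$ on one of them and to $-I$ on the other two satisfy the conditions of Remark \ref{rot-sym}. So $\Ric_{\mu_{T,\epsilon}}$ preserves each plane, and by Lemma \ref{rot} its three blocks at $\epsilon=0$ are
$$
\begin{bmatrix}-a&0\\0&b\end{bmatrix},\qquad
\begin{bmatrix}c+\delta&\tau_1\\ \tau_1&0\end{bmatrix},\qquad
\begin{bmatrix}c-\delta&\tau_2\\ \tau_2&0\end{bmatrix}.
$$

Split the given tuple into three pairs of numbers of opposite signs. The last two blocks have traces $c\pm\delta$ and determinants $-\tau_i^2$. Hence there is a choice of $(a,b,c,\delta,\tau_1,\tau_2)$, with $\tau_1,\tau_2>0$, for which the blocks have these pairs as eigenvalues. Near this point and $\epsilon=0$, the eigenvalues of each block are simple and so depend smoothly on the parameters. At $\epsilon=0$, the map from the six parameters to the six eigenvalues is a local diffeomorphism. By the implicit function theorem, the same eigenvalues are attained for all small $\epsilon\ne0$.
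\end{proof}

\subsection{Negative spectra}
Let $n=m+2$, and let $\{A,B,e_1,\dots,e_m\}$ be an orthonormal basis of $\ggo$. For $\alpha,\beta\in\RR^m$, consider the solvable bracket whose nonzero products are
\begin{equation}\label{solv}
[A,e_i]=\alpha_ie_i,\qquad[B,e_i]=\beta_ie_i.
\end{equation}
If $\alpha\perp\beta$, then two applications of \eqref{ext} give
\begin{equation}\label{ric-solv}
-\Ric=\Diag\left(|\alpha|^2,|\beta|^2,l_1,\dots,l_m\right),\qquad l=\la\alpha,\one\ra\alpha+\la\beta,\one\ra\beta,
\end{equation}
where $\one:=(1,\dots,1)$.

\begin{lemma}\label{quadric}
Let $a,b>0$ be distinct, and let $l\in\RR^m\smallsetminus\{a\one,b\one\}$ satisfy
$$
F(a,b,l):=\sum_{i=1}^m(l_i-a)(l_i-b)=0.
$$
Then $-\Ric=\Diag(a,b,l_1,\dots,l_m)$ for a bracket \eqref{solv} depending smoothly on $(a,b,l)$. If $l_1=l_2$, then this bracket satisfies \eqref{hypJ} with $\ngo=A^\perp$.
\end{lemma}

\begin{proof}
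The vectors $u:=(l-b\one)/(a-b)$ and $v:=(a\one-l)/(a-b)$ are nonzero and orthogonal, and they satisfy $u+v=\one$ and $au+bv=l$. Take $\alpha:=\sqrt a\,u/|u|$ and $\beta:=\sqrt b\,v/|v|$ in \eqref{ric-solv}. If $l_1=l_2$, then $\alpha_1=\alpha_2$ and $\beta_1=\beta_2$, which gives \eqref{hypJ}.
\end{proof}

Some tuples with many repetitions are best treated directly.

\begin{example}\label{hyp}
For $c>0$ and $m\geq1$, the bracket $[B,e_i]=\sqrt{c/m}\,e_i$ on $\ngo=A^\perp$ gives real hyperbolic space, with $\Ric=-cI$. For $m\geq2$, extend it by the derivation $D$ that equals $\left[\begin{smallmatrix}s&-k\\k&-s\end{smallmatrix}\right]$ on $\spann\{e_1,e_2\}$ and vanishes on the orthogonal complement. By \eqref{ext}, the eigenvalues of $-\Ric$ are $2s^2$, $c\pm2ks$ and $c$. Thus
$$
-(a,\,c-\delta,\,c+\delta,\,c,\dots,c)
$$
is realizable for all $n\geq4$, $a,c>0$ and $\delta\in\RR$.
\end{example}

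\begin{theorem}\label{neg-thm}
For $n\geq5$, every tuple of type $(0,n)$ is realizable.
\end{theorem}

\begin{proof}
We change signs and look for a bracket for which $-\Ric$ has a given positive spectrum. Constant tuples are realized by hyperbolic space, so assume that the tuple is not constant. Since $n\geq5$, either its largest or its smallest entry differs from at least three other entries. Call it $a$, and let $\sigma_1\leq\sigma_3$ be the smallest and largest of the entries different from $a$. Note that $a\notin[\sigma_1,\sigma_3]$.

If $\sigma_1=\sigma_3$, then the tuple is realized by Example \ref{hyp} when $a$ occurs once, and by a product of two hyperbolic spaces otherwise. Assume then that $\sigma_1<\sigma_3$, and set aside one copy of each of $a$, $\sigma_1$ and $\sigma_3$. If the other $n-3$ entries all equal $\unm(\sigma_1+\sigma_3)$, then Example \ref{hyp} applies again. If not, we can label them $\sigma_2,l_3,\dots,l_m$ in such a way that $\sigma_2\in[\sigma_1,\sigma_3]$ and
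\begin{equation}\label{nondeg}
l_3,\dots,l_m\quad\mbox{are not all equal to}\quad\bar\sigma:=\tfrac13(\sigma_1+\sigma_2+\sigma_3).
\end{equation}
Indeed, if a first choice of $\sigma_2$ violates \eqref{nondeg}, then $\sigma_2\ne\bar\sigma=l_3$. Exchanging $\sigma_2$ and $l_3$ produces the mean $\bar\sigma+\tfrac13(\bar\sigma-\sigma_2)\ne\sigma_2$, so the new labeling works.

For $b\in[\sigma_1,\sigma_3]$, put
$$
l_1=l_2:=\unm(3\bar\sigma-b)\in[\sigma_1,\sigma_3],\qquad f(b):=F(a,b,l).
$$
Each $l_i$ either equals $a$ or lies in $[\sigma_1,\sigma_3]$, and $l_1\ne b$ at both endpoints. So $f(\sigma_1)$ and $f(\sigma_3)$ are nonzero and have opposite signs. Being a polynomial of degree at most $2$, $f$ has a simple zero $b_0\in(\sigma_1,\sigma_3)$. At this zero $l\ne a\one$, and $l\ne b_0\one$ by \eqref{nondeg}. Thus Lemma \ref{quadric} applies.

Let $W_0:=\spann\{B,e_1,e_2\}$ and $W:=\RR A\oplus W_0$. Consider the spaces of block diagonal operators
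$$
L:=\RR\oplus\sym(W_0)\oplus\RR^{m-2}\ \subset\ E:=\sym(W)\oplus\RR^{m-2}\ \subset\ \sym(\ggo),
$$
where $\RR^{m-2}$ acts diagonally on $e_3,\dots,e_m$. Choose $X_0\in\sym(W_0)$ with eigenvalues $\sigma_1,\sigma_2,\sigma_3$ and orthonormal eigenvectors $w_1,w_2,w_3$ such that
$$
B=(\cos\theta)w_1+(\sin\theta)w_3,\qquad \sigma_1\cos^2\theta+\sigma_3\sin^2\theta=b_0,\qquad0<\theta<\tfrac\pi2.
$$
Then $\zeta_0:=(a,X_0,l_3,\dots,l_m)\in L$ has the required spectrum.

To a variable point $\zeta=(a,X,l_3,\dots,l_m)\in L$ we attach the numbers $b:=\la XB,B\ra$ and $l_1=l_2:=\unm(\tr X-b)$. This makes $F$ a function on $L$, and $F(\zeta_0)=0$. Conjugating $X_0$ by rotations of the plane $\spann\{w_1,w_3\}$ preserves $\tr X$ and changes $b$ at the rate $\pm(\sigma_3-\sigma_1)\sin2\theta\ne0$. Since $f'(b_0)\ne0$,
\begin{equation}\label{transv}
dF|_{\zeta_0}\ \mbox{ does not vanish on }\ [\sog(W_0),\zeta_0]\subset L.
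\end{equation}
In particular, a neighborhood $Z$ of $\zeta_0$ in $\{F=0\}$ is a smooth hypersurface of $L$.

We take $Z$ small enough for Lemma \ref{quadric} to apply at each $\zeta\in Z$. Let $\mu$ be the resulting bracket, and let $T:=\Diag(b,l_1,l_2)-X$ on $W_0$, extended by zero. Then $T\in\mathcal T$ and $-(\Ric_\mu+T)=\zeta$. Remark \ref{rot-sym}, applied to the reflections $e_j\mapsto-e_j$ for $j\geq3$, shows that $\Ric_{\mu_{T,\epsilon}}\in E$. By Lemma \ref{rot}, we obtain a smooth family of maps
$$
\Psi_\epsilon:\mathrm{O}(W)\times Z\longrightarrow E,\qquad\Psi_\epsilon(k,\zeta):=-k\Ric_{\mu_{T,\epsilon}}k^{-1},
$$
with $\Psi_0(k,\zeta)=k\zeta k^{-1}$.

The image of $d\Psi_0$ at $(I,\zeta_0)$ is $T_{\zeta_0}Z+[\sog(W),\zeta_0]$. It contains $L$ by \eqref{transv}. It also contains all the blocks mixing $A$ with $W_0$, since $a$ is not an eigenvalue of $X_0$. So $\Psi_0$ is a submersion at this point, and by the implicit function theorem $\zeta_0$ lies in the image of $\Psi_\epsilon$ for all small $\epsilon\ne0$.
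\end{proof}

\section{Arbitrary spectra}\label{main-sec}

\begin{theorem}\label{main}
If $n\geq15$, then every $n$-tuple of real numbers is realizable. The same holds for every $14$-tuple without zeros.
\end{theorem}

\begin{proof}
By Example \ref{dim3} and Theorems \ref{pos-thm}, \ref{one-thm}, \ref{33-thm} and \ref{neg-thm}, all tuples of the types
\begin{equation}\label{blocks}
(3,0),\quad(8,0),\quad(10,0),\quad(1,2),\quad(5,1),\quad(3,3),\quad(0,q)\ \mbox{ with } q\geq5,
\end{equation}
are realizable. So are $(0)$ and every $(a,0,0)$. Suppose that the given tuple has $p$ positive entries, $q$ negative entries and $z$ zeros, and set $N:=p+q$. It is enough to split all but $d$ of the nonzero entries into blocks from \eqref{blocks}, with $2d\leq z$. Each leftover entry is then joined with two zeros, and we take the Riemannian product of all the resulting groups with a flat factor.

If $N\leq5$, then $z\geq10$ and we take $d=N$. For $N\geq6$, we claim that one can achieve
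\begin{equation}\label{left}
d\leq2,\qquad d\leq1\ \mbox{ if } N\geq12,\qquad d=0\ \mbox{ if } N\geq14.
\end{equation}
This proves the theorem, since $z\geq15-N$ when $n\geq15$.

Assume first that $q\leq6$. The negative entries can be placed in blocks of total size at most $6$, as follows:
$$
\begin{array}{c|c|c|c|c|c|c}
q&0&1&2&3&4&5,6\\ \hline
\mbox{blocks}&\mbox{none}&(5,1)&(1,2)&(3,3)&(1,2),\,(1,2)&(0,q)
\end{array}
$$
There are enough positive entries for this, because $p\geq6-q$. The remaining $k\geq N-6$ nonzero entries are positive. Splitting them into blocks of sizes $3$, $8$ and $10$ leaves at most two over, at most one if $k\geq6$, and none if $k\geq8$. This gives \eqref{left}.

Now assume that $q\geq7$, and let $j\in\{0,1,2\}$ be the residue of $p$ modulo $3$. If $q-2j\geq5$, then $j$ blocks $(1,2)$, one block $(0,q-2j)$ and blocks $(3,0)$ give $d=0$. Otherwise $j=2$ and $q\in\{7,8\}$. If $p\geq8$, then the block $(0,q)$ and Corollary \ref{pos-cor} give $d=0$. If not, then $p\leq5$ and $N\leq13$, and leaving out one positive entry reduces to the case $j=1$, with $d=1$.
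\end{proof}

The following questions remain open.

\begin{enumerate}[(Q1)]
\item What is the least $n_0$ such that all $n$-tuples are realizable for every $n\geq n_0$? By Corollary \ref{pos-cor} and Theorem \ref{main}, $8\leq n_0\leq15$.
\item Does Theorem \ref{pos-thm} hold for every compact simple Lie group?
\item The metrics in Theorem \ref{main} are in general Riemannian products. Which spectra occur on de Rham irreducible homogeneous manifolds?
\end{enumerate}

\begin{thebibliography}{BWZ}

\bibitem[AL]{AL} R. M. Arroyo, R. A. Lafuente, On the signature of the Ricci curvature on nilmanifolds, {\it Transform. Groups} (2022).

\bibitem[B]{B} A. Besse, {\it Einstein manifolds}, Springer, 1987.

\bibitem[BWZ]{BWZ} C. B\"ohm, M. Wang, W. Ziller, A variational approach for compact homogeneous Einstein manifolds, {\it Geom. Funct. Anal.} {\bf 14} (2004), 681--733.

\bibitem[BP]{BP} T. Buttsworth, A. Pulemotov, The prescribed Ricci curvature problem for homogeneous metrics, arXiv:1911.08214.

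\bibitem[DL]{DL} S. Deng, Z. Li, Left-invariant metrics of negative Ricci curvature on complex semisimple Lie groups, arXiv:2612.50784.

\bibitem[DP]{DP} A. Derdzinski, J. Park, Neutral Ricci spectra of homogeneous Riemannian four-manifolds, arXiv:2611.09824.

\bibitem[E]{E} P. Eberlein, Riemannian $2$-step nilmanifolds with prescribed Ricci tensor, {\it Contemp. Math.} {\bf 469} (2008), 167--195.

\bibitem[G]{G} M. M. Graev, On the compactness of the set of invariant Einstein metrics, arXiv:1207.3034.

\bibitem[K]{K} K. Komiya, Fixed point indices of equivariant maps and M\"obius inversions, {\it Invent. Math.} {\bf 91} (1988), 129--135.

\bibitem[KN]{KN} O. Kowalski, S. Nik\v{c}evi\'c, On Ricci eigenvalues of locally homogeneous Riemannian $3$-manifolds, {\it Geom. Dedicata} {\bf 62} (1996), 65--72.

\bibitem[KrN]{KrN} A. G. Kremlyov, Yu. G. Nikonorov, The signature of the Ricci curvature of left invariant Riemannian metrics on $4$-dimensional Lie groups, arXiv:0809.4908.

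\bibitem[LW]{LW} J. Lauret, C. E. Will, Prescribing Ricci curvature on homogeneous spaces, arXiv:2010.03643.

\bibitem[M]{M} J. Milnor, Curvatures of left invariant metrics on Lie groups, {\it Adv. Math.} {\bf 21} (1976), 293--329.

\bibitem[N]{N} Yu. G. Nikonorov, Negative eigenvalues of the Ricci operator of solvable metric Lie algebras, {\it Geom. Dedicata} {\bf 170} (2014), 119--133; arXiv:1209.4171.

\bibitem[S]{S} H.-J. Schmidt, On the space of $3$-dimensional homogeneous Riemannian manifolds, arXiv:gr-qc/0109008.

\end{thebibliography}

\end{document}
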